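# Optimal chirality-free photon routing via giant atoms in lossy waveguide QED ladders

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the highest single-photon routing efficiency of a waveguide quantum electrodynamics ladder with any number $N\ge2$ of lossy giant atoms. If each atom touches each waveguide at $M$ points with rate $\Gamma$ and decays into the environment at rate $\gamma$, the maximum is $K^2/(K+\gamma)^2$, where $K=2NM^2\Gamma$. No choice of positions, frequencies, or direct interactions exceeds this value. For $M=2$, identical atoms in an off-center nested configuration attain it without chirality or direct coupling. For ladders with equal layouts on both waveguides and no direct coupling, we classify all optimal two-point topologies and find all pairs $(N,M)$ for which the limit is reached. We also prove that long separate or braided chains in such ladders lose asymptotically at least $\pi^2/4$ times as much as the optimum, and that this factor is sharp. At $\gamma=\Gamma$, five nested atoms route 95.2% of the photons, and three already outperform every separate five-atom chain.

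## I. Introduction

A quantum network must move single photons between channels with little loss. Waveguide quantum electrodynamics (wQED) offers a compact device for this task: a ladder in which emitters connect two waveguides [1]. With chiral couplings, the ladder can route a photon deterministically [2], and adding emitters reduces the effect of dissipation [3].

Giant atoms provide a different resource. They touch a waveguide at several points, and their mutual interactions depend on whether those points are separate, braided, or nested [4,5]. Ochsner, Schena, Deb, and Mirza [6] recently studied non-chiral ladders of up to five two-point giant atoms numerically. Separate and braided arrays routed almost perfectly in the absence of loss, whereas concentric nested arrays were limited to 25%. For five separate atoms at $\gamma=\Gamma$, they found an efficiency above 0.85. They proposed asymmetric spacings and additional coupling points as possible improvements.

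Transfer by interference alone was understood earlier for two resonators in add-drop filters [7,8]. It requires the waveguide-mediated exchange interaction to be canceled, either by a direct coupler or by unequal spacings in the two waveguides. Bao and Lin [9] applied both methods to two atoms and obtained the efficiency $16\Gamma^2/(4\Gamma+\gamma)^2$. Cancellation by a coupler has also enabled directional emission from superconducting qubits [10]. For a single waveguide, transfer-matrix solutions are available for separate giant atoms [11] and for emitter arrays used as phase shifters [12]. These works analyze particular devices. They do not identify the best efficiency available from $N$ lossy giant atoms, or the topologies that reach it.

In this work, we solve both problems analytically. For every $N\ge2$, the optimum is

$$
T_{\max}=\left(\frac{K}{K+\gamma}\right)^2,\qquad K=2NM^2\Gamma. \tag{1}
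$$

The ordering of the coupling points can replace the couplers and unequal spacings of earlier schemes. Once the positions are optimized, the ranking in Ref. [6] is reversed: nested arrays attain Eq. (1), while separate and braided arrays do not.

The paper is organized as follows. Section II derives the limit and its equality conditions. Section III constructs and classifies the optimal two-point arrays, and Section IV treats any number of coupling points. Section V establishes the additional loss of separate and braided chains. Section VI summarizes the results.

## II. Routing with lossy giant atoms

Consider $N$ two-level atoms and two bidirectional waveguides $q=1,2$. Atom $j$ couples to waveguide $q$ at the points $x^q_{jm}$, with $m=1,\dots,M$. All points on a waveguide are distinct. With $\hbar=1$, the effective Hamiltonian is

$$
\begin{aligned}
\hat{\mathcal H}={}&\sum_j\Big(\omega_j-\frac{i\gamma}{2}\Big)\hat\sigma_j^\dagger\hat\sigma_j+\sum_{j\ne l}g_{jl}\hat\sigma_j^\dagger\hat\sigma_l
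-iv_g\sum_q\int dx\,\big[\hat c_{Rq}^\dagger\partial_x\hat c_{Rq}-\hat c_{Lq}^\dagger\partial_x\hat c_{Lq}\big]\\
&+V\sum_{p=L,R}\sum_{q,j,m}\big[\hat c_{pq}^\dagger(x^q_{jm})\hat\sigma_j+\mathrm{H.c.}\big].
\end{aligned} \tag{2}
$$

Here $g$ is a Hermitian matrix of direct couplings, $\gamma>0$, and $\Gamma=V^2/v_g$. We call the ladder *symmetric* if $x^1_{jm}=x^2_{jm}\equiv x_{jm}$. Reference [6] studies symmetric ladders with $M=2$.

A photon of frequency $\omega=v_gk$ and wavelength $\lambda=2\pi/k$ enters waveguide 1 from the left. In the real-space approach [13], its scattering state is

$$
|\psi\rangle=\Big[\sqrt{v_g}\sum_jw_j\hat\sigma_j^\dagger+\sum_{p,q}\int dx\,\varphi_{pq}(x)\hat c_{pq}^\dagger(x)\Big]|\varnothing\rangle. \tag{3}
$$

The Schrödinger equation gives the fields

$$
\begin{aligned}
\varphi_{Rq}(x)&=\delta_{q1}e^{ikx}-i\sqrt\Gamma\sum_{x^q_{jm}<x}w_je^{ik(x-x^q_{jm})},\\
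\varphi_{Lq}(x)&=-i\sqrt\Gamma\sum_{x^q_{jm}>x}w_je^{ik(x^q_{jm}-x)},
\end{aligned} \tag{4}
$$

with midpoint values at the jumps. With $\Delta_j=\omega-\omega_j$, the atomic amplitudes obey

$$
(\Delta_j+i\gamma/2)w_j-(gw)_j=\sqrt\Gamma\sum_{p,q,m}\varphi_{pq}(x^q_{jm}). \tag{5}
$$

Define the coupling vectors $a_q$ and the real symmetric exchange matrix $J$ by

$$
(a_q)_j=\sum_me^{ikx^q_{jm}},\qquad J_{jl}=\Gamma\sum_{q,m,m'}\sin\big(k|x^q_{lm'}-x^q_{jm}|\big). \tag{6}
$$

Writing $\hat\Delta=\mathrm{diag}(\Delta_j)$ and eliminating the fields, we obtain

$$
\Big[\hat\Delta-g-J+\frac{i\gamma}{2}+\frac{i\Gamma}{2}\sum_q\big(a_qa_q^\dagger+a_q^*a_q^T\big)\Big]w=\sqrt\Gamma\,a_1, \tag{7}
$$

$$
t_q=\delta_{q1}-i\sqrt\Gamma\,a_q^\dagger w,\qquad r_q=-i\sqrt\Gamma\,a_q^Tw. \tag{8}
$$

The output probabilities are $T_q=|t_q|^2$ and $R_q=|r_q|^2$, and $T_2$ is the routing efficiency. The imaginary part of the matrix in Eq. (7) is at least $\gamma/2$. Its inverse $G$ therefore exists and satisfies $\|G\|\le2/\gamma$. No Markov approximation has been made.

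### A. The case of an arbitrary ladder

We combine probability conservation with the Cauchy–Schwarz inequality, as is done for bounds on absorbing optical scatterers [14]. Multiplying Eq. (7) by $w^\dagger$ and taking the imaginary part gives

$$
\gamma\|w\|^2+|1-t_1|^2+T_2+R_1+R_2=2\,\mathrm{Re}(1-t_1). \tag{9}
$$

Equivalently, the four output probabilities sum to $1-\gamma\|w\|^2$.

Set $\eta=\gamma/K$, $\tau=1/(1+\eta)$, $s=\sqrt{K/2}\,\|w\|$, and $y=|1-t_1|$. Since $|(a_q)_j|\le M$, we have $\Gamma\|a_q\|^2\le K/2$. Equations (8) and (9) then imply

$$
y\le s,\qquad T_2\le s^2,\qquad T_2\le2y-y^2-2\eta s^2 .
$$

There are three cases.

- If $s\le\tau$, then $T_2\le\tau^2$ directly.
- If $\tau<s\le1$, then $T_2\le2s-(1+2\eta)s^2$. This expression equals $\tau^2$ at $s=\tau$ and decreases for larger $s$.
- If $s>1$, then $T_2\le1-2\eta<\tau^2$.

The same argument applies to $R_2$. *For all positions, frequencies, and direct couplings, we therefore have*

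$$
\max\{T_2,R_2\}\le\tau^2=T_{\max}. \tag{10}
$$

### B. The case of a symmetric ladder

For a symmetric ladder, $a_1=a_2\equiv a$, so $t_1=1+t_2$ and $r_1=r_2$. Equation (9) becomes

$$
\gamma\|w\|^2+2T_2+2R_2=-2\,\mathrm{Re}\,t_2. \tag{11}
$$

If $a$ is real up to an overall phase, then $R_2=T_2$, and Eq. (11) forces $T_2\le1/4$. This recovers the limit found in Ref. [6] for a single atom and for concentric nests.

In general, $\gamma\|w\|^2\ge2\eta T_2$, so

$$
(1+\eta)T_2\le-\mathrm{Re}\,t_2\le\sqrt{T_2}. \tag{12}
$$

Reaching $T_2=\tau^2$ requires equality at each step. Thus $|a_j|=M$ for every $j$, $w$ is parallel to $a$, $r_2=0$, and $t_2=-\tau$. These conditions give $a^Ta=0$ and $w=-2i\sqrt\Gamma\,a/(K+\gamma)$. With this $w$, Eq. (7) reduces to $(\hat\Delta-g-J)a=0$. Each step is reversible. *A symmetric ladder is therefore optimal if and only if there are phases $\phi_j$ such that*

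$$
kx_{jm}\equiv\phi_j\pmod{2\pi}\quad\text{for all }j,m, \tag{13a}
$$

$$
\sum_je^{2i\phi_j}=0, \tag{13b}
$$

$$
(g+J)a=\hat\Delta a. \tag{13c}
$$

The first condition maximizes the coupling of each atom. The second cancels backward emission. The third prevents the excitation from leaking into other collective states.

Under Eq. (13a), the topology enters only through an antisymmetric integer matrix $n$:

$$
J_{jl}=2\Gamma n_{jl}\sin(\phi_l-\phi_j),\qquad n_{jl}=\sum_{m,m'}\mathrm{sgn}(x_{lm'}-x_{jm}). \tag{14}
$$

For $g=0$, Eq. (13c) reads

$$
\Delta_j=2\Gamma\sum_ln_{jl}\sin(\phi_l-\phi_j)\,e^{i(\phi_l-\phi_j)}. \tag{15}
$$

The real part fixes the atomic frequencies. The imaginary part is a geometric constraint:

$$
\sum_ln_{jl}\sin^2(\phi_l-\phi_j)=0\quad\text{for every }j. \tag{16}
$$

Any ordering of the points is compatible with any set of phases, because each successive point can be placed at the next position with the required phase.

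The same conditions optimize the routing of photons with a Lorentzian spectrum, such as those from a decaying qubit. For this statement alone, we use the Markov approximation and freeze the propagation phases. Let $\delta$ be the offset from the central photon frequency, and let $W$ be the spectral full width at half maximum.

By Eq. (7), $t_2(\delta)$ is analytic in the upper half-plane and vanishes at infinity. Its Lorentzian average is therefore $t_2(iW/2)$, which is the routing amplitude with $\gamma$ replaced by $\gamma+W$. Averaging the first inequality in Eq. (12) and applying Eq. (10) gives

$$
\langle T_2\rangle_W\le\frac{K^2}{(K+\gamma)(K+\gamma+W)}. \tag{17}
$$

Under Eqs. (13), $t_2(\delta)=-K/(K+\gamma-2i\delta)$, and both inequalities used here are equalities. One device is thus optimal among symmetric ladders for every linewidth $W$.

## III. Two coupling points per atom

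In this section, the ladder is symmetric, $M=2$, and $g=0$. Hence $K=8N\Gamma$. If the left point of atom $j$ precedes that of atom $l$, then $n_{jl}=4$, $2$, or $0$ for a separate, braided, or nested pair, respectively. This is a special case of the topology-dependent exchange of Ref. [4].

### A. The case of fully nested atoms

Take identical atoms with detuning $\Delta$, and place them at

$$
x_{j1}=-(j-1)d,\qquad x_{j2}=x_{j1}+j\lambda,\qquad 0<d<\lambda. \tag{18}
$$

Atom $j+1$ encloses atom $j$. The left points have spacing $d$ and the right points have spacing $\lambda-d$. Equation (13a) holds with $\phi_j=-(j-1)\theta$, where $\theta=kd$. Every pair is nested, so $J=0$.

To solve Eq. (7), define

$$
\chi=\frac{|a^Ta|}{\|a\|^2}=\left|\frac{\sin N\theta}{N\sin\theta}\right|,
$$

and shift the origin so that $a^Ta\ge0$. The vectors $\mathrm{Re}\,a$ and $\mathrm{Im}\,a$ are then orthogonal, with squared norms $\|a\|^2(1\pm\chi)/2$. The matrix in Eq. (7) multiplies them by $\Delta+i(\gamma+K_\pm)/2$, where $K_\pm=K(1\pm\chi)$. It follows that

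$$
t_2=-\frac12\sum_\pm\frac{K_\pm}{K_\pm+\gamma-2i\Delta}. \tag{19}
$$

The concentric nest has $d=\lambda/2$ and $\chi=1$, so only one term survives. For any other $d$, both terms contribute, and the resonant efficiency tends to one as $\gamma\to0$. The choice $d=\lambda/(2N)$ gives $\chi=0$ and

$$
T_2=\frac{(8N\Gamma)^2}{(8N\Gamma+\gamma)^2+4\Delta^2}. \tag{20}
$$

*On resonance, this off-center nest attains the limit (10) for every $N\ge2$ and every loss rate.* At $\gamma=\Gamma$, the efficiencies are:

| $N$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $T_2$ | $(16/17)^2\approx0.886$ | $(24/25)^2\approx0.922$ | $(32/33)^2\approx0.940$ | $(40/41)^2\approx0.952$ |

These values include retardation exactly. Reading Eq. (20) as a spectrum at fixed positions additionally requires $(K+\gamma)N\lambda/v_g\ll1$.

We can also bound the effect of frequency errors and stray couplings. Add a Hermitian perturbation $U$ to the atomic Hamiltonian of an optimal ladder, and let $\epsilon=\|Ua\|/\|a\|$. For frequency errors, $\epsilon$ is their root-mean-square value. We insert the exact identity

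$$
G=G_0+G_0UG_0+G_0UGUG_0
$$

into $t_2=-i\Gamma a^\dagger Ga$. The unperturbed inverse $G_0$ multiplies both $a$ and $a^\dagger$ by $-2i/(K+\gamma)$. The first term gives $-\tau$, the second is purely imaginary, and the third is bounded using $\|G\|\le2/\gamma$. Hence

$$
|t_2|\ge\tau\left[1-\frac{4\epsilon^2}{\gamma(K+\gamma)}\right]. \tag{21}
$$

Errors with $\epsilon\ll\gamma$ add little to the unavoidable loss.

### B. The case of an arbitrary topology

Now consider any ordering of the $2N$ points. Join two atoms whenever they are separate or braided, and call the connected components of this graph *shells*. Atoms in different shells are necessarily nested.

Suppose the ladder is optimal, and number the atoms by their left points. Multiplying Eq. (16) by $j$, summing over $j$, and using antisymmetry gives

$$
\sum_{j<l}(l-j)\,n_{jl}\sin^2(\phi_l-\phi_j)=0. \tag{22}
$$

All terms are nonnegative, so each vanishes. Every joined pair therefore has equal phases modulo $\pi$. On shell $c$, the factor $e^{2i\phi_j}$ takes a single value $e^{i\psi_c}$. If that shell contains $N_c$ atoms, Eq. (13b) becomes

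$$
\sum_cN_ce^{i\psi_c}=0.
$$

This equation describes a closed, possibly degenerate, polygon with sides $N_c$. Such a polygon exists exactly when no side exceeds the sum of the others.

Conversely, given such a polygon, set $\phi_j=\psi_c/2$ throughout shell $c$. Equation (14) then gives $J=0$, and identical resonant atoms satisfy Eqs. (13).

*A two-point topology can thus attain $T_{\max}$ if and only if no shell contains more than $N/2$ atoms.* This holds whether or not the atomic frequencies are tuned individually. A fully nested array has $N$ shells of size one. A separate or simply braided chain has only one shell and is never optimal.

## IV. Extension to many coupling points

Additional coupling points raise the limit through the factor $M^2$ in $K$. We next determine when this gain can be realized.

### A. The case of uncoupled atoms

We retain a symmetric ladder with $g=0$. Arrange the points in $M$ consecutive blocks, each containing one point from every atom. Contributions to $n_{jl}$ from different blocks cancel in pairs. Each block then contributes $+1$ if $j$ precedes $l$ within it, and $-1$ otherwise. In particular, a block and its reverse contribute zero together.

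For even $M$, we use $M/2$ such pairs and set $\phi_j=\pi j/N$. Then $J=0$, and identical resonant atoms are optimal for every $N\ge2$.

For odd $M$, every off-diagonal $n_{jl}$ is a sum of $M^2$ signs and cannot vanish. Equation (16) must instead hold through cancellation between different pairs. If the positions of an atom are regarded as the faces of a die, $n_{jl}$ is the winning margin of die $l$ over die $j$. The cancellation requires a cycle of wins, a phenomenon known from intransitive dice and team comparisons [15,16].

It suffices to treat $M=3$, since canceling pairs of blocks can be appended. For an odd number $\nu=2h+1\ge3$ of atoms, labeled $0,\dots,2h$, choose the blocks

$$
\begin{aligned}
B_1&=(0,1,\dots,2h),\\
B_2&=(h+1,\dots,2h,0,\dots,h),\\
B_3&=(h,2h,h-1,2h-1,\dots,1,h+1,0).
\end{aligned} \tag{23}
$$

Let $j<l$. If both labels are at most $h$, or both exceed $h$, the three signs are $+,+,-$. If $j\le h<l$, the first two signs cancel, and the third is positive exactly when $l-j\le h$. Thus $n_{jl}=1$ when $(l-j)\bmod\nu$ lies in $\{1,\dots,h\}$, and $n_{jl}=-1$ for all other $l\ne j$.

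The phases $\phi_j=2\pi j/\nu$ satisfy Eq. (13b). Equation (15) becomes

$$
\Delta_j=2\Gamma\sum_{c=1}^{h}\sin\frac{4\pi c}{\nu}. \tag{24}
$$

The right-hand side is real and independent of $j$, so identical atoms are optimal. For $\nu=3$, the points have ranks $\{1,5,9\}$, $\{2,6,7\}$, and $\{3,4,8\}$, which are the familiar magic-square dice.

For $\nu=4$, take the blocks $(1,2,3,4)$, $(2,3,4,1)$, and $(4,1,3,2)$. They give $n_{12}=n_{23}=n_{34}=n_{41}=1$. With $\phi_1=\phi_3=0$ and $\phi_2=\phi_4=\pi/2$, Eq. (13b) holds and Eq. (15) gives $\Delta_j=0$.

Every $N\ge3$ has a divisor $\nu$ that is either four or an odd number at least three. Replace each label in the corresponding blocks by $N/\nu$ consecutive atoms of equal phase. This preserves Eq. (13b) and multiplies the common detuning by $N/\nu$.

The remaining cases cannot be optimal.

- For $N=1$, Eq. (13b) fails.
- For $M=1$, ordering the atoms by position gives $n_{jl}=1$ for $j<l$. Equation (22) makes all phases equal modulo $\pi$, contradicting Eq. (13b).
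- For $N=2$ and odd $M$, Eq. (13b) gives $\sin^2(\phi_2-\phi_1)=1$. Since $n_{12}\ne0$, Eq. (16) fails.

*A symmetric ladder without direct coupling can therefore attain $T_{\max}$ exactly when $M$ is even and $N\ge2$, or when $M\ge3$ is odd and $N\ge3$. Identical atoms suffice in all these cases.*

### B. The case of added couplers or unequal waveguides

The two cancellation methods of Refs. [7–9] cover the remaining cases with $N\ge2$. Choose any topology and impose Eq. (13a) with $\phi_j=\pi j/N$. Couplers with $g=-J$ then satisfy Eq. (13c) on resonance.

Alternatively, keep $g=0$ and use the same phases in both waveguides, but reverse the order of all points in waveguide 2. Then $a_1=a_2$, and the two contributions to $J$ cancel. Equation (7) again gives $t_2=-\tau$. Reflecting waveguide 2 yields an equivalent device with a common ordering, unequal spacings, and a backward output.

Together with Eq. (10), these constructions prove that Eq. (1) is the exact maximum over all ladders for every $N\ge2$ and $M\ge1$.

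## V. Losses in separate and braided chains

We now quantify how far chains fall below the optimum. Consider a symmetric ladder with $M\ge2$ and arbitrary positions, frequencies, and direct couplings. Define its *depth* $D$ as the largest number of atoms having coupling points on both sides of one position. Separate, simply braided, and fully nested arrays have $D=1$, $2$, and $N$, respectively.

### A. The case of long chains

Introduce the combined envelopes and their flux,

$$
f=e^{-ikx}(\varphi_{R1}+\varphi_{R2}),\qquad b=e^{ikx}(\varphi_{L1}+\varphi_{L2}),\qquad F=|f|^2-|b|^2.
$$

Across the array, $f$ changes from $1$ to $t\equiv1+2t_2$, while $b$ changes from $2r_2$ to zero. At $x_{jm}$, their jumps are $-2i\sqrt\Gamma w_je^{-ikx_{jm}}$ and $2i\sqrt\Gamma w_je^{ikx_{jm}}$, respectively. The total field $E=fe^{ikx}+be^{-ikx}$ is continuous. Using Eq. (5), the flux jumps satisfy

$$
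\delta F_{jm}=-4\sqrt\Gamma\,\mathrm{Im}[w_j^*E(x_{jm})],\qquad
\sum_m\delta F_{jm}=-2\gamma|w_j|^2+4\,\mathrm{Im}[w_j^*(gw)_j]. \tag{25}
$$

Summing over all atoms shows that $|t|\le1$.

The successive values of $f$ form a polygonal path in the complex plane. Its length is

$$
\Lambda=2M\sqrt\Gamma\sum_j|w_j|\le\sqrt{2K}\,\|w\|.
$$

Probability conservation therefore gives

$$
1-T_2\ge\gamma\|w\|^2\ge\frac{\gamma\Lambda^2}{2K}. \tag{26}
$$

An efficient router must take $f$ from $1$ to nearly $-1$. A straight path has length close to $2$. We will show that, at small depth, flux conservation forces the path around the unit disk and raises its length to about $\pi$.

Let $\|g\|$ denote the operator norm, and define

$$
\zeta=\sqrt{D/N}+\|g\|/K+\sqrt{\gamma/K}.
$$

Assume that $\zeta<1/64$ and $1-T_2<\pi^2\gamma/(2K)$, since otherwise Eq. (28) below is immediate. Equation (26) then gives $\Lambda\le\sqrt{2K}\|w\|<\pi$. Summing the jumps of $f$ from the left and those of $b$ from the right, we find

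$$
|E|\le|f|+|b|\le1+\Lambda<1+\pi.
$$

In addition, the parallelogram identity gives

$$
|1+t|^2=2+2|t|^2-4T_2\le4(1-T_2)<2\pi^2\gamma/K.
$$

Hence $|t|^2\ge1-9\sqrt{\gamma/K}$ and $|\arg t|\ge\pi(1-3\zeta)$.

At a position between coupling points, $F$ equals $|t|^2$ minus all flux jumps to the right. By Eq. (25), atoms lying entirely to the right contribute at least $-4\|g\|\|w\|^2$ in total. At most $D$ atoms straddle the position. Their contribution has magnitude at most $4M\sqrt{\Gamma D}\,(1+\pi)\|w\|$. Consequently,

$$
|f|^2\ge F\ge|t|^2-\frac{2\pi^2\|g\|}{K}-2\pi(1+\pi)\sqrt{\frac DN}\ge1-27\zeta. \tag{27}
$$

Each edge of the path has length at most $2\sqrt\Gamma\|w\|<\pi/\sqrt N\le\pi\zeta$. The entire path thus stays at distance at least $1-29\zeta$ from the origin. It sweeps an angle of at least $\pi(1-3\zeta)$, so $\Lambda\ge\pi(1-32\zeta)$. By Eq. (26), *every symmetric ladder obeys*

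$$
1-T_2\ge\frac{\pi^2\gamma}{2K}\,(1-64\zeta). \tag{28}
$$

The constant 64 has not been optimized. For comparison, $1-T_{\max}=2\gamma/K+O(N^{-2})$ at fixed $M$, $\Gamma$, and $\gamma$. Any family with $D=o(N)$ and $\|g\|=o(N\Gamma)$ therefore loses asymptotically at least $\pi^2/4\approx2.47$ times the optimum. This includes separate and simply braided chains with fixed nearest-neighbor couplings.

To show that the factor is sharp, take the equidistant separate chain of Ref. [6], with $M=2$, $g=0$, and phase $\theta$ between adjacent points. Each separate giant atom acts as a point scatterer [11]. For $N=1$, Eqs. (7) and (8) give the combined field a transmission amplitude $1/(1+i\xi)$ and a reflection amplitude $-i\xi/(1+i\xi)$, referred to the center of the atom. Here

$$
\xi=\frac{\kappa}{\Delta-4\Gamma\sin\theta+i\gamma/2},\qquad\kappa=8\Gamma\cos^2\frac\theta2.
$$

With $\Theta=2\theta$, the transfer matrix of one period is

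$$
\begin{pmatrix}e^{i\Theta}&0\\0&e^{-i\Theta}\end{pmatrix}
\begin{pmatrix}1-i\xi&-i\xi\\ i\xi&1+i\xi\end{pmatrix}.
$$

It has unit determinant and half-trace $\cos Q=\cos\Theta+\xi\sin\Theta$. Taking its $N$th power by the Cayley–Hamilton theorem gives

$$
\frac1t=e^{iN\Theta}(\cos NQ-i\rho\sin NQ),\qquad
\rho=\frac{\sin\Theta-\xi\cos\Theta}{\sin Q}, \tag{29}
$$

where $\rho^2=1+\xi^2/\sin^2Q$.

Choose $\Theta=N^{-1/4}$ and $\Delta=4\Gamma\sin\theta+N\kappa/\pi$. Then $N\kappa=K[1+o(1)]$ and

$$
\xi=\frac\pi N-\frac{i\pi^2\gamma}{2N^2\kappa}+O(N^{-3}).
$$

For $|\xi|=O(1/N)$, the branch with $Q(0)=\Theta$ is analytic, is real for real $\xi$, and satisfies $dQ/d\xi=-1+O(N^{-3/4})$. It follows that

$$
N(\Theta-Q)=\pi+Y-iX,\qquad X=\frac{\pi^2\gamma}{2K}[1+o(1)],\qquad Y=O(N^{-3/4}),
$$

with $X$ and $Y$ real. Since $\rho=1+O(N^{-3/2})$, Eq. (29) gives $t=-e^{-X-iY}+O(N^{-3/2})$. Using $T_2=|1-t|^2/4$, we obtain

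$$
1-T_2=\frac{\pi^2\gamma}{2K}[1+o(1)]. \tag{30}
$$

*The equidistant chain is thus asymptotically best among two-point ladders with $D=o(N)$ and $\|g\|=o(N\Gamma)$, and its loss is asymptotically $\pi^2/4$ times that of the off-center nest.*

### B. The case of short separate chains

For separate atoms with $g=0$, the flux argument also gives a useful bound at small $N$. We may assume $t\ne0$, since $t=0$ gives $T_2=1/4$.

Let $f_j$ and $F_j$ be the values after atom $j$, and let $\alpha_j\in[0,\pi]$ be the angle between $f_{j-1}$ and $f_j$. The flux decreases from $F_0\le1$ to $F_N=|t|^2$. Equation (25) and $|f_j|^2\ge F_j$ imply

$$
F_{j-1}-F_j\ge N\eta\,|f_j-f_{j-1}|^2\ge4N\eta\sqrt{F_{j-1}F_j}\,\sin^2\frac{\alpha_j}{2}.
$$

Dividing by $\sqrt{F_{j-1}F_j}$ and using the concavity of $\operatorname{arsinh}$ on the positive axis, we find

$$
\frac12\ln\frac{F_{j-1}}{F_j}\ge\operatorname{arsinh}(2N\eta)\,\sin^2\frac{\alpha_j}{2}.
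$$

The angles sum to at least $A=|\arg t|\le\pi$. We can reduce them to have sum $A$ without increasing $\sum_j\sin^2(\alpha_j/2)$. The identity

$$
\sin^2\frac\alpha2+\sin^2\frac\beta2=1-\cos\frac{\alpha+\beta}{2}\cos\frac{\alpha-\beta}{2}
$$

then shows that averaging any two angles cannot increase this sum. Its minimum is therefore reached at equal angles, and

$$
|t|\le\exp\Big[-N\operatorname{arsinh}(2N\eta)\,\sin^2\frac{A}{2N}\Big]. \tag{31}
$$

For $N=5$, $M=2$, and $\gamma=\Gamma$, we have $2N\eta=1/4$. Substituting Eq. (31) into $T_2=(1+|t|^2-2|t|\cos A)/4$ gives:

- For $A\ge0.9\pi$, we have $|t|<0.909$ and $T_2<0.912$.
- For $0.75\pi\le A<0.9\pi$, we have $|t|<0.935$ and $T_2<0.914$.
- For $A<0.75\pi$, we have $T_2\le(2+\sqrt2)/4<0.854$.

No choice of positions and frequencies allows five separate, uncoupled atoms in a symmetric ladder to reach 0.914. Three nested atoms reach 0.9216.

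## VI. Summary and Conclusions

We have shown that the maximum routing efficiency of $N\ge2$ lossy giant atoms is $[1+\gamma/(2NM^2\Gamma)]^{-2}$. For two-point atoms, an off-center nest attains this value with identical atoms, equal layouts on both waveguides, and no direct coupling. In the Markov regime, the same device is optimal among symmetric ladders for Lorentzian photons of every linewidth.

For symmetric ladders without direct coupling, the optimal two-point topologies are exactly those in which no shell holds more than half of the atoms. Any even number of points permits optimal routing for $N\ge2$. Any odd number $M\ge3$ permits it for $N\ge3$, through intransitive orderings. Long chains of small depth lose asymptotically at least $\pi^2/4$ times as much, and the equidistant separate chain attains this factor.

Two questions remain open. One is the best loss coefficient when the depth is a fixed fraction of $N$ but too small for exact optimality. The other is the optimal layout for short pulses when retardation across the array is significant.
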